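\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\fn}{\mathfrak n}
\newcommand{\g}{\mathfrak g}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm d}

\title{A short proof of the differentiation theorem for Lie $n$-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v{S}evera's differentiation of a Lie $n$-groupoid is a presheaf on graded
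manifolds, and a theorem of Li, Ryvkin, Wessel and Zhu says that the tangent
complex represents it. We give a short and self-contained proof, valid for every
simplicial manifold. It uses only the simplicial identities and Taylor
expansion along the units, and it gives the representing isomorphism and the
homological vector field by explicit formulas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lie $n$-groupoids are simplicial manifolds in which horns can be filled
smoothly. Lie $n$-algebroids are graded manifolds with coordinates in degrees
$0,\dots,n$, equipped with a homological vector field. Higher Lie theory seeks to
pass between the two as one does between Lie groups and Lie algebras:
\[
\xymatrix@C=7pc{
\fbox{Lie $n$-groupoids} \ar@<.6ex>[r]^-{\text{differentiation}} &
\fbox{Lie $n$-algebroids} \ar@<.6ex>[l]^-{\text{integration}}}
\]
Integration over a point goes back to Getzler \cite{Get09} and Henriques
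\cite{Hen08}. This article is about the upper arrow.

\v{S}evera \cite{Sev06} suggested differentiating $X_\bullet$ by mapping into it
the nerve $D_\bullet$ of the pair groupoid of the odd line; see also
\cite{Li14}. The result $\Hom(D_\bullet,X_\bullet)$ is a presheaf, and the
difficulty is to show that it is a graded manifold. Li, Ryvkin, Wessel and Zhu
\cite{LRWZ23} gave the first complete proof. They build the presheaf as a tower
of pullbacks, split iterated tangent bundles by compatible connections, and solve
a linear system by a long induction on multi-indices. Dorsch \cite{Dor24}
extended their argument to all simplicial manifolds by establishing local Kan
conditions.

A second line of work is algebraic. Pridham \cite{Pri17,Pri18} differentiates a
cosimplicial algebra by the left adjoint of denormalization, and studies this
functor through \emph{almost} cosimplicial objects, which lack the zeroth coface.
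Rogers \cite{Rog25} carries this out for Lie $\infty$-groups. He linearizes their
formal neighborhoods as almost simplicial objects by means of PBW bases. For a
general base, Cabrera and del Hoyo \cite{CdH26} start from the local Kan
conditions and construct, level by level, tubular neighborhoods that linearize all
structure maps except $d_0$. With these \emph{frames} they show that a certain
quotient of the normalized cochain algebra is semi-free. They then identify this
quotient with the left adjoint of denormalization, and deduce that it represents
\v{S}evera's presheaf \cite[Proposition~5.3.5]{CdH26}. Theirs is the earlier
proof closest to ours.

In this article we give a direct proof of the main theorem of \cite{LRWZ23}, in
the generality of \cite{Dor24,CdH26}.

\begin{thm}[Theorem \ref{thm:main}]
For a Lie $n$-groupoid $X_\bullet$, $n\le\infty$, with horn projections $p^k_0$,
there is an isomorphism of presheaves on $\Z$-graded manifolds
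\[
\Hom(D_\bullet,X_\bullet)\;\cong\;\bigoplus_{k=1}^{n}\ker Tp^k_0|_{X_0}[k].
\]
The same holds for any simplicial manifold, with $n=\infty$ and
$\bigcap_{i=1}^k\ker Td_i$ in place of $\ker Tp^k_0$.
\end{thm}

Here is the idea. Write $A_k=\ker Tp^k_0|_{X_0}$. We extend linear coordinates on
$A_k$ to functions on $X_k$ that vanish on degenerate simplices. Evaluated on the
faces of an $m$-simplex that contain the vertex $0$, these functions give
coordinates on $X_m$ transverse to $X_0$. On the other side, a map out of
$D_\bullet$ amounts to a map on the simplices that start at the origin, with no
condition involving $d_0$. Thus a map $D_\bullet\to X_\bullet$ consists of a
point of $X_0$ and, for each $k$, an $A_k$-valued function of $k$ odd variables
that vanishes when $\epsilon_1=0$ and when $\epsilon_j=\epsilon_{j+1}$. Such a
function is a multiple of $\epsilon_k\cdots\epsilon_1$, and its coefficient is a
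point of $A_k[k]$.

Several ingredients are borrowed. Simplices starting at the origin are used in
\cite[Appendix~A]{Sev06} and in \cite[Section~3.2]{LRWZ23}, where the condition
on $d_0$ is seen to drop out at each stage of the tower. Linearizing everything
but $d_0$ is the approach of Pridham, Rogers and Cabrera--del Hoyo. In
particular, maps $X_k\to A_k$ vanishing on degenerate simplices occur in the
inductive step of the frame theorem of \cite{CdH26}.

The simplification comes from two observations. First, the classical
normalization operator produces such maps at once, for each $k$ separately, and
they need not satisfy any compatibility between levels. This removes the horn
spaces, the local Kan conditions and the inductive construction of frames or
connections. Second, the presheaf can be read off in the resulting coordinates,
by the single formula \eqref{eq:key}. This removes the tower and the
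combinatorial lemma of \cite{LRWZ23}, as well as the differentiating ideal, the
semi-freeness theorem and the denormalization adjunction of \cite{CdH26}. No
result of the works discussed above is used in the proof.

As in \cite{Sev06,LRWZ23}, the translations of the odd line then give the
following consequence.

\begin{cor}[Corollary \ref{cor:Q}]
The graded manifold $\bigoplus_{k=1}^n\ker Tp^k_0|_{X_0}[k]$ is a Lie
$n$-algebroid.
\end{cor}

We compute its homological vector field in Remark \ref{rm:Q} and work out two
examples in Section \ref{sec:examples}.

\section{Simplicial manifolds and graded test objects}

Manifolds are finite-dimensional, Hausdorff and second countable. Algebras and
their morphisms are unital and over $\R$. We use the usual dictionary between
vector bundles over $M$ and finitely generated projective $C^\infty(M)$-modules,
which respects morphisms and tensor operations \cite{Nes03}.

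\subsection{Simplicial manifolds and their tangent complexes}

Let $\Delta$ be the category of the ordinals $[m]=\{0,\dots,m\}$ and monotone
maps. We write $\delta^i$ for the injection that misses $i$ and $\sigma^j$ for
the surjection that takes the value $j$ twice. A \textbf{simplicial manifold}
$X_\bullet$ assigns to each $\theta\colon[k]\to[m]$, functorially, a smooth map
$\theta^*\colon X_m\to X_k$. Its faces and degeneracies are $d_i=(\delta^i)^*$
and $s_j=(\sigma^j)^*$. The algebras $C^m:=C^\infty(X_m)$ form a cosimplicial
algebra, with $\theta_*c=c\circ\theta^*$.

One calls $X_\bullet$ a \textbf{Lie $n$-groupoid} \cite{Get09,Hen08} if each horn
projection $p^k_j=(d_i)_{i\ne j}$ is a surjective submersion from $X_k$ to the
submanifold of $(X_{k-1})^k$ formed by the $(k,j)$-horns, and a diffeomorphism
when $k>n$.

\begin{definition}
A map $\theta$ in $\Delta$ is \textbf{pointed} if $\theta(0)=0$. An
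\textbf{almost cosimplicial algebra} $B^\bullet$ is a covariant functor to
algebras from the subcategory of pointed maps. An element $b\in B^k$ is
\textbf{normalized} if $\sigma^j_*b=0$ for $0\le j<k$.
\end{definition}

All $\sigma^j$, and all $\delta^i$ with $i\geq1$, are pointed. A pointed map
which is not injective has the form $\theta'\sigma^j$ with $\theta'$ pointed, so
it kills normalized elements.

Fix a simplicial manifold $X_\bullet$, and put $M=X_0$ and $\cO=C^\infty(M)$. The
unique pointed maps $[m]\to[0]$ and $[0]\to[m]$ give a closed embedding
$M\subset X_m$ and a retraction $v\colon X_m\to M$. We make $C^m$ an
$\cO$-algebra through $v$, and let $I_m\subset C^m$ be the ideal of functions
vanishing on $M$. If $\theta\colon[k]\to[m]$ is pointed, then $\theta^*$ commutes
with the embeddings and the retractions. Hence $\theta_*$ is $\cO$-linear and
$\theta_*I_k\subset I_m$. Set
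\[
V_m=\ker Tv|_M\subset TX_m|_M,\qquad
A_m=V_m\cap\bigcap_{i=1}^m\ker Td_i .
\]
Then $A_0=V_0=0$, and $T\theta^*$ maps $V_m$ to $V_k$ for pointed $\theta$. For
$m\ge1$ the map $v$ factors through $d_m$, so $A_m=\bigcap_{i=1}^m\ker Td_i|_M$.
For a Lie $n$-groupoid this is $\ker Tp^m_0|_{X_0}$, which is zero when $m>n$.

The following count is the numerical part of the Dold--Kan decomposition
\cite[Section~III.2]{GJ99}. We include its proof.

\begin{lemma}\label{lem:rank}
Each $A_m$ is a vector bundle over $M$, and
$\operatorname{rk}V_m=\sum_{k=1}^m\binom mk\operatorname{rk}A_k$.
\end{lemma}

\begin{proof}
We work in the fibers over a point $x\in M$, and write $d_i,s_j$ for the tangent
maps. For $0\le j\le m$ let $V_m^j=\{u\in V_m: d_iu=0\text{ for all }i>j\}$, so
that $V_m^0=A_m$ and $V_m^m=V_m$. Let $1\le j\le m$. Since $d_id_j=d_jd_{i+1}$
for $i\ge j$, the face $d_j$ maps $V_m^j$ to $V_{m-1}^{j-1}$, with kernel
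$V_m^{j-1}$. Since $d_is_{j-1}=s_{j-1}d_{i-1}$ for $i>j$, the degeneracy
$s_{j-1}$ gives a right inverse of this map. Therefore
\[
\dim V_m^j=\dim V_m^{j-1}+\dim V_{m-1}^{j-1},
\]
and Pascal's rule gives $\dim V_m^j=\sum_i\binom ji\dim A_{m-i}$. For $j=m$ this
is the stated formula at $x$. By induction on $m$, it shows that $\dim A_m$ does
not depend on $x$. So $A_m$ is the kernel of a bundle map of constant rank.
\end{proof}

\subsection{Graded manifolds and the fat point}\label{sec:graded}

We adopt the conventions of \cite{LRWZ23}. A \textbf{$\Z$-graded manifold} $\cN$
is given by a graded-commutative algebra $C(\cN)$ isomorphic to
$\Gamma(SF_\bullet^*)$, where $F_\bullet$ is a graded vector bundle of finite
rank in each degree and $S$ is the graded symmetric algebra. Morphisms are
arbitrary morphisms of graded algebras, in the opposite direction. If $F_\bullet$
lies in negative degrees, $\cN$ is an \textbf{N-manifold}.

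The N-manifold of interest is $\bigoplus_{k\ge1}A_k[k]$, with $A_k[k]$ placed in
degree $-k$. Its function algebra $W$ is the free graded-commutative
$\cO$-algebra on the modules $\Gamma(A_k^*)$, placed in degree $k$. So for a
$\Z$-graded, graded-commutative algebra $R$, a morphism $W\to R$ is the same as a
sequence
\begin{equation}\label{eq:data}
a_0\colon\cO\to R_0,\qquad a_k\colon\Gamma(A_k^*)\to R_k\quad(k\ge1),
\end{equation}
where $a_0$ is an algebra morphism and each $a_k$ is $\cO$-linear through $a_0$.

The \textbf{fat point} $D$ has function algebra $\R[\epsilon]$ with
$\deg\epsilon=-1$, so $\epsilon^2=0$. The nerve of its pair groupoid is
$D_m=D^{m+1}$. For $R$ as above, put
\[
E^m=R[\epsilon_0,\dots,\epsilon_m]_0,\qquad
\theta_*\epsilon_i=\epsilon_{\theta(i)},
\]
where the $\epsilon_i$ have degree $-1$, the maps $\theta_*$ fix $R$, and the
subscript denotes the part of degree zero. This is a cosimplicial commutative
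algebra. For $R=C(\cN)$ it consists of the functions of degree zero on
$\cN\times D_\bullet$.

Fixing the vertex $0$ at the origin $\star\in D$ means setting $\epsilon_0=0$.
This is compatible with pointed maps, so it defines a morphism of almost
cosimplicial algebras
\[
\pi\colon E^m\to B^m:=R[\epsilon_1,\dots,\epsilon_m]_0 .
\]
In $B^m$ we always read $\epsilon_0$ as $0$. The ideal
$\fn_m=\ker(B^m\to B^0)$ consists of the elements with no constant term in the
$\epsilon_i$. It satisfies $\fn_m^{m+1}=0$, and pointed maps preserve these
ideals.

\subsection{Taylor expansion along a submanifold}

Let $M\subset Y$ be a closed submanifold with a smooth retraction
$v\colon Y\to M$. Let $I\subset C^\infty(Y)$ be its vanishing ideal and
$V=\ker Tv|_M$. We recall the standard description of the conormal bundle:
\begin{equation}\label{eq:conormal}
I/I^2\cong\Gamma(V^*),\qquad c\mapsto\dd c|_V .
\end{equation}
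Surjectivity follows from a partition of unity. For injectivity, choose finitely
many $y_a\in I$ whose differentials span $V^*$ and whose common zero set is $M$.
If $c\in I$ and $\dd c|_V=0$, then locally $c=\sum c_{ab}y_ay_b$ by Hadamard's
lemma, and a partition of unity makes the $c_{ab}$ global.

The next lemma says that nilpotent values can be substituted for transverse
coordinates.

\begin{lemma}\label{lem:taylor}
Let $P$ be an $\cO$-module and $\ell\colon P\to I$ an $\cO$-linear map such that
$p\mapsto\dd\ell(p)|_V$ is an isomorphism $P\to\Gamma(V^*)$. Let $B$ be a
commutative $\cO$-algebra with a nilpotent ideal $\fn$. Then for every
$\cO$-linear map $h\colon P\to\fn$ there is exactly one $\cO$-algebra morphism
$g\colon C^\infty(Y)\to B$ with $g(I)\subset\fn$ and $g\circ\ell=h$.
\end{lemma}

\begin{proof}
Identify $P$ with $\Gamma(V^*)$ and extend $\ell$ to a morphism
$S_\cO P\to C^\infty(Y)$ on the ordinary symmetric algebra. The induced maps
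$S^r_\cO P\to I^r/I^{r+1}$ are surjective, by \eqref{eq:conormal} and
$C^\infty(Y)=\cO\oplus I$. To see that they are injective, view
$p\in S^r_\cO P=\Gamma(S^rV^*)$ as a fiberwise polynomial on $V$. Along a curve
$\gamma$ in $Y$ with $\gamma'(0)=u\in V$ we have
$\ell(p)(\gamma(t))=t^rp(u)+O(t^{r+1})$. If $\ell(p)\in I^{r+1}$, this forces
$p(u)=0$ for all $u$.

It follows that $S_\cO P/S_\cO^{\ge N}P\cong C^\infty(Y)/I^N$ for every $N$, and
that the ideal generated by $P$ corresponds to $I/I^N$. Take $N$ with $\fn^N=0$.
Every $g$ with $g(I)\subset\fn$ factors through $C^\infty(Y)/I^N$, so the claim
is the universal property of $S_\cO P$.
\end{proof}

\section{Representing the tangent functor}

\begin{definition}[\cite{Sev06,LRWZ23}]
The \textbf{tangent functor} sends a simplicial manifold $X_\bullet$ to the
presheaf on $\Z$-graded manifolds
\[
\cT(X_\bullet)=\Hom(D_\bullet,X_\bullet)\colon\quad
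\cN\mapsto\{\text{simplicial morphisms }\cN\times D_\bullet\to X_\bullet\}.
\]
\end{definition}

By the definition of morphisms of graded manifolds, this is the set of morphisms
of cosimplicial algebras $C^\bullet\to E^\bullet$ for $R=C(\cN)$. The latter set
makes sense for any $\Z$-graded, graded-commutative algebra $R$, and we denote it
by $\cT(X_\bullet)(R)$.

\begin{thm}\label{thm:main}
For every simplicial manifold $X_\bullet$ there is a bijection
\[
\cT(X_\bullet)(R)\cong\hom(W,R),
\]
natural in the graded-commutative algebra $R$. In particular, the presheaf
$\cT(X_\bullet)$ is represented by the N-manifold $\bigoplus_{k\ge1}A_k[k]$. For
a Lie $n$-groupoid, this N-manifold is
$\bigoplus_{k=1}^n\ker Tp^k_0|_{X_0}[k]$.
\end{thm}

The proof has three independent steps. We first replace $E^\bullet$ by
$B^\bullet$ and forget $d_0$ (Lemma \ref{lem:forget}). We then find the
normalized elements of $B^\bullet$ (Lemma \ref{lem:top}). Finally we build
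coordinates on $X_\bullet$ out of normalized functions (Lemmas \ref{lem:lift} and
\ref{lem:coord}). Section \ref{sec:proof} combines the steps by Taylor expansion.
\[
\xymatrix@C=1pc@R=1.6pc{
\fbox{Lemma \ref{lem:forget}: no $d_0$}\ar[dr] &
\fbox{Lemma \ref{lem:top}: top monomial}\ar[d] &
\fbox{Lemmas \ref{lem:lift}, \ref{lem:coord}: coordinates}\ar[dl]\\
& \fbox{Theorem \ref{thm:main}} &}
\]

Before giving the proof we record the corollary. The argument for it is
\v{S}evera's \cite{Sev06}.

\begin{cor}\label{cor:Q}
Translations of $D$ induce a derivation $Q$ of $W$ of degree $1$ with $Q^2=0$.
For a Lie $n$-groupoid, $Q$ makes $\bigoplus_{k=1}^nA_k[k]$ a Lie $n$-algebroid.
\end{cor}

\begin{proof}
For $t\in R_{-1}$, the substitution $\epsilon_i\mapsto\epsilon_i+t$ is an
automorphism of $E^\bullet$. So the additive group $R_{-1}$ acts on
$\cT(X_\bullet)(R)\cong\hom(W,R)$, naturally in $R$. Take $R=W[t]$ and let $t$
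act on the inclusion $W\to W[t]$. The result is an algebra morphism that reduces
to the identity at $t=0$. It therefore has the form $w\mapsto w+t\,Qw$ for a
derivation $Q$ of degree $1$. By naturality, $(t\cdot a)(w)=a(w)+t\,a(Qw)$ for
all $R$, $t$ and $a$. The identity $t\cdot(t'\cdot a)=(t+t')\cdot a$ now reads
$tt'\,a(Q^2w)=0$. Taking for $a$ the inclusion $W\to W[t,t']$ gives $Q^2=0$.
\end{proof}

\subsection{Forgetting the zeroth face}

The cosimplicial algebra $E^\bullet$ is $B^\bullet$ shifted by one level. The
following lemma is thus a case of the adjunction that underlies d\'ecalage
\cite{Ill72}.

\begin{lemma}\label{lem:forget}
The map $f\mapsto g=\pi f$ is a bijection from morphisms of cosimplicial algebras
$C^\bullet\to E^\bullet$ to morphisms of almost cosimplicial algebras
$C^\bullet\to B^\bullet$. Its inverse is given by
\begin{equation}\label{eq:inverse}
f^m=\tau\, g^{m+1}\,\delta^0_*,
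\end{equation}
where $\tau\colon B^{m+1}\to E^m$ is the isomorphism
$\epsilon_{i+1}\mapsto\epsilon_i$.
\end{lemma}

\begin{proof}
For any $\theta\colon[k]\to[m]$, let $\theta^+\colon[k+1]\to[m+1]$ be the pointed
map with $\theta^+\delta^0=\delta^0\theta$. On the generators $\epsilon_i$ one
sees that
\[
\tau\theta^+_*=\theta_*\tau,\qquad \pi\tau=\sigma^0_*,\qquad
\tau\pi\delta^0_*=\id .
\]
Given $g$, define $f$ by \eqref{eq:inverse}. It is cosimplicial by the first
identity:
\[
f^m\theta_*=\tau g^{m+1}\theta^+_*\delta^0_*
=\tau\theta^+_*g^{k+1}\delta^0_*=\theta_*f^k .
\]
By the second,
$\pi f^m=\sigma^0_*g^{m+1}\delta^0_*=g^m\sigma^0_*\delta^0_*=g^m$. Conversely, if
$f$ is cosimplicial and $g=\pi f$, then the third identity gives
$\tau g^{m+1}\delta^0_*=\tau\pi\delta^0_*f^m=f^m$.
\end{proof}

\subsection{Normalized functions on
\texorpdfstring{$\star\times D^k$}{pointed simplices}}

\begin{lemma}\label{lem:top}
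Every normalized element of $B^k$ equals $\epsilon_k\cdots\epsilon_1\,r$ for a
unique $r\in R_k$.
\end{lemma}

\begin{proof}
We use the odd variables $\eta_j=\epsilon_{j+1}-\epsilon_j$, $0\le j<k$, in place
of $\epsilon_1,\dots,\epsilon_k$. The map $\sigma^j_*$ kills $\eta_j$ and sends
the other $\eta_i$ bijectively to the variables $\eta_0,\dots,\eta_{k-2}$ of
level $k-1$. So $\sigma^j_*b=0$ if and only if every $\eta$-monomial occurring in
$b$ contains $\eta_j$. If this holds for all $j$, then $b$ is a multiple of
$\eta_{k-1}\cdots\eta_0=\epsilon_k\cdots\epsilon_1$. The coefficient has degree
$k$ because $b$ has degree $0$.
\end{proof}

\subsection{Coordinates from the faces through the vertex
\texorpdfstring{$0$}{0}}

The operator in the next proof is the one from the classical normalization
theorem; compare \cite[Section~III.2]{GJ99}.

\begin{lemma}\label{lem:lift}
For each $k\ge1$ there is an $\cO$-linear map
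$\lambda_k\colon\Gamma(A_k^*)\to I_k$ such that, for all $\xi$, the function
$\lambda_k\xi$ is normalized and $\dd(\lambda_k\xi)|_{A_k}=\xi$.
\end{lemma}

\begin{proof}
The $\cO$-linear map $I_k\to\Gamma(A_k^*)$, $c\mapsto\dd c|_{A_k}$, is surjective
by \eqref{eq:conormal}. Its target is projective, so it has an $\cO$-linear
section $\mu$. For $0\le j<k$ define
\[
q_j\colon I_k\to I_k,\qquad q_jc=c-c\circ s_jd_{j+1}.
\]
This map is $\cO$-linear, as $s_jd_{j+1}$ comes from a pointed map. It does not
change $\dd c|_{A_k}$, as $Td_{j+1}$ kills $A_k$. The simplicial identities give
\[
(s_jd_{j+1})s_j=s_j,\qquad (s_jd_{j+1})s_i=s_i(s_{j-1}d_j)\quad\text{for }i<j.
\]
Hence, if $c\circ s_i=0$ for all $i<j$, then $(q_jc)\circ s_i=0$ for all
$i\le j$. So $\lambda_k=q_{k-1}\cdots q_1q_0\,\mu$ has the required properties.
\end{proof}

Fix any such maps $\lambda_k$. For $m\ge0$ define
\[
\ell_m\colon P_m:=\bigoplus_{\iota}\Gamma(A_k^*)\longrightarrow I_m,\qquad
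(\xi_\iota)_\iota\mapsto\sum_\iota\iota_*\lambda_k\xi_\iota ,
\]
where $\iota\colon[k]\to[m]$ runs over the pointed injections with $1\le k\le m$.

\begin{lemma}\label{lem:coord}
The map $P_m\to\Gamma(V_m^*)$, $p\mapsto\dd\ell_m(p)|_{V_m}$, is an isomorphism.
\end{lemma}

\begin{proof}
The map is $\cO$-linear, so it comes from a map of vector bundles. There are
$\binom mk$ pointed injections $[k]\to[m]$, so the two bundles have the same rank
by Lemma \ref{lem:rank}. It remains to see that no nonzero $u\in V_m$ is
annihilated by the image.

Choose a pointed injection $\iota\colon[k]\to[m]$ with $u':=T\iota^*(u)\ne0$ and
with $k$ as small as possible; the identity shows that there is one. Then
$k\ge1$, because $V_0=0$. For $1\le i\le k$ the injection $\iota\delta^i$ is
pointed, so $Td_i(u')=0$ by minimality. Thus $u'\in A_k$, and
$\dd(\iota_*\lambda_k\xi)(u)=\xi(u')$ is nonzero for a suitable $\xi$.
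\end{proof}

\subsection{The bijection}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:forget}, it suffices to match morphisms of almost cosimplicial
algebras $g\colon C^\bullet\to B^\bullet$ with sequences $a=(a_k)$ as in
\eqref{eq:data}.

\smallskip
\noindent\textbf{A morphism $g$ gives a sequence $a$, which determines it.}
Put $a_0=g^0$, and regard each $B^m$ as an $\cO$-algebra through $a_0$. Since $g$
commutes with the pointed maps $[0]\to[m]$ and $[m]\to[0]$,
\begin{equation}\label{eq:local}
g^m\text{ is a morphism of $\cO$-algebras with }g^m(I_m)\subset\fn_m .
\end{equation}
Since $g$ commutes with the $\sigma^j_*$, the element $g^k(\lambda_k\xi)$ is
normalized. By Lemma \ref{lem:top} it equals
$\epsilon_k\cdots\epsilon_1\,a_k(\xi)$ for a unique $a_k(\xi)\in R_k$, and $a_k$
is $\cO$-linear. Applying a pointed map $\theta\colon[k]\to[m]$, we obtain
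\begin{equation}\label{eq:key}
g^m(\theta_*\lambda_k\xi)
=\epsilon_{\theta(k)}\cdots\epsilon_{\theta(1)}\,a_k(\xi).
\end{equation}
In particular $a$ determines $g^m\circ\ell_m$. By Lemma \ref{lem:coord} we may
apply Lemma \ref{lem:taylor} to $\ell_m$, and we conclude that $a$ determines
$g^m$.

\smallskip
\noindent\textbf{Every sequence $a$ arises in this way.}
Given $a$, Lemmas \ref{lem:coord} and \ref{lem:taylor} provide maps
$g^m\colon C^m\to B^m$ that satisfy \eqref{eq:local}, and satisfy \eqref{eq:key}
for all pointed injections $\theta$. If $\theta$ is pointed but not injective,
then \eqref{eq:key} holds as well, because both sides vanish. Indeed,
$\lambda_k\xi$ is normalized, and the right side contains either a repeated
factor or the factor $\epsilon_0=0$.

Now let $\rho\colon[m]\to[l]$ be pointed. Both $g^l\rho_*$ and $\rho_*g^m$ are
morphisms of $\cO$-algebras $C^m\to B^l$ that send $I_m$ into $\fn_l$. By
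\eqref{eq:key}, both send $\iota_*\lambda_k\xi$ to
$\epsilon_{\rho\iota(k)}\cdots\epsilon_{\rho\iota(1)}\,a_k(\xi)$. So they agree
on the image of $\ell_m$, and they are equal by the uniqueness in Lemma
\ref{lem:taylor}. Thus $g$ is a morphism of almost cosimplicial algebras. Its
sequence is $a$, by \eqref{eq:local} for $m=0$ and \eqref{eq:key} for
$\theta=\id$.

\smallskip
Both $f\mapsto g$ and $g\mapsto a$ commute with morphisms $R\to R'$, so the
bijection is natural. Taking $R=C(\cN)$ gives the statement about presheaves. For
a Lie $n$-groupoid we have $A_k=\ker Tp^k_0|_{X_0}$, and $A_k=0$ for $k>n$.
\end{proof}

\begin{remark}
The only choices are the maps $\lambda_k$, and they are made independently for
different $k$. The choice of $\lambda_1$ has no effect on the bijection. Indeed
$A_1=V_1$, so two choices differ by a map into $I_1^2$, which $g^1$ kills.
\end{remark}

\begin{remark}\label{rm:Q}
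The proof also computes $Q$. Let $f$ and $g$ correspond to $\id\in\hom(W,W)$. By
\eqref{eq:key}, $g^m$ takes the Taylor expansion of a function in the coordinates
$\iota_*\lambda_k\xi$ and replaces each of them by
$\epsilon_{\iota(k)}\cdots\epsilon_{\iota(1)}\,\xi$. Let $\xi\in\Gamma(A_k^*)$,
or let $k=0$, $\xi\in\cO$ and $\lambda_0=\id$. Writing coefficients to the right
of the $\epsilon_i$, we have
\begin{equation}\label{eq:Q}
Q\xi=\text{the coefficient of }\epsilon_{k+1}\cdots\epsilon_1\text{ in }
g^{k+1}\bigl((\lambda_k\xi)\circ d_0\bigr).
\end{equation}
To see this, substitute $(t,\epsilon_1+t,\dots,\epsilon_k+t)$ for
$(\epsilon_0,\dots,\epsilon_k)$ in $f^k(\lambda_k\xi)$. By the definition of $Q$,
the result is $\epsilon_k\cdots\epsilon_1(\xi+t\,Q\xi)$. The substitution is
linear and sends $\epsilon_k\cdots\epsilon_1\epsilon_0$ to
$\epsilon_k\cdots\epsilon_1t$. So $Q\xi$ is the coefficient of
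$\epsilon_k\cdots\epsilon_0$ in $f^k(\lambda_k\xi)$, and \eqref{eq:inverse} gives
\eqref{eq:Q}. As in \cite{CdH26}, the brackets are therefore read from the Taylor
expansion of $d_0$.
\end{remark}

\section{Examples}\label{sec:examples}

We apply \eqref{eq:Q} to two examples from \cite{Sev06}.

\begin{example}[Lie groups]\label{ex:group}
Let $X_m=G^m$ be the nerve of a Lie group $G$. Then $A_1=\g$ and $A_k=0$ for
$k>1$. We take $\lambda_1\xi=\xi\circ\log$ near the identity. The coordinates of
Lemma \ref{lem:coord} at $(h_1,\dots,h_m)$ are the components of
$y_i=\log(h_1\cdots h_i)$. On $X_2$ we have $d_0(h_1,h_2)=h_2$, and
\[
\log h_2=\log(e^{-y_1}e^{y_2})=y_2-y_1-\tfrac12[y_1,y_2]+\cdots .
\]
Let $\xi^a$ be linear coordinates on $\g$, with structure constants $C^e_{ab}$.
We substitute $y_i^a=\epsilon_i\xi^a$ and use
$(\epsilon_1\xi^a)(\epsilon_2\xi^b)=\epsilon_2\epsilon_1\xi^a\xi^b$. This gives
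the Chevalley--Eilenberg differential on $\g[1]$,
\[
Q\xi^e=-\tfrac12\sum_{a,b}C^e_{ab}\,\xi^a\xi^b .
\]
\end{example}

\begin{example}[Extensions by a cocycle]
Let $n\ge2$ and let $c\colon G^{n+1}\to\R$ be a smooth normalized group cocycle.
Let $X_m$ consist of the pairs $(h,b)$, where $h\in G^m$ and $b$ is a normalized
real $n$-cochain on the standard $m$-simplex whose coboundary is $h^*c$. This is
a Lie $n$-group with $X_n=G^n\times\R$, and the only nonzero $A_k$ are $A_1=\g$
and $A_n=\R$. Keep $\lambda_1$ from Example \ref{ex:group}. For the coordinate
$\beta$ on $A_n$, let $\lambda_n\beta$ be the projection $X_n\to\R$. On $X_{n+1}$
we have
\[
(\lambda_n\beta)\circ d_0=c-\sum_{i=1}^{n+1}(-1)^i(\lambda_n\beta)\circ d_i .
\]
By \eqref{eq:key}, the terms of the sum give monomials of length $n$ in the
$\epsilon_i$, so only $c$ contributes to \eqref{eq:Q}. We obtain
$\g[1]\oplus\R[n]$, with $Q\xi^e$ as before and
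\[
Q\beta=\sum_{a_1,\dots,a_{n+1}}
\frac{\partial^{n+1}c}{\partial y_1^{a_1}\cdots\partial y_{n+1}^{a_{n+1}}}(0)\;
\xi^{a_1}\cdots\xi^{a_{n+1}} .
\]
\end{example}

\end{document}
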